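# The exact convergence rate of Ginelli's algorithm: Banach spaces, inexact arithmetic and continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginelli's algorithm approximates the $i$-th Oseledets space of a linear cocycle from $m$ past and $n$ future time steps. Noethen proved an exponential upper bound on its error in terms of $\min(m,n)$, first in $\mathbb R^d$ and then in Hilbert spaces. We prove matching upper and lower bounds. For almost every input,
$$\log(\text{error})\sim-\min\{(\lambda_i-\lambda_{i+1})m,\ (\lambda_{i-1}-\lambda_i)n\}.$$
This holds in Hilbert spaces as $m,n\to\infty$, and in every Banach space when $\log m=o(n)$. The upper bound needs no relation between $m$ and $n$. Errors of size $\eta$ in every step add only $O(\eta)$ to the upper bound for runs of length $O(\log(1/\eta))$. In continuous time, where the algorithm can fail for every real input, we show that it converges for almost every complex input if the propagator is Hölder continuous of exponent greater than $1/2$. This threshold is sharp.

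## 1. Setting and previous results

### 1.1 Setting

Let $X$ be a Banach space over $\mathbb K\in\{\mathbb R,\mathbb C\}$, and let $\mathbb T\in\{\mathbb Z,\mathbb R\}$. Let $\Phi(t,s)$, for $t\ge s$ in $\mathbb T$, be bounded operators with $\Phi(t,t)=I$ and $\Phi(t,r)\Phi(r,s)=\Phi(t,s)$. They need not be invertible. In discrete time write $A_t=\Phi(t+1,t)$.

We assume a splitting into closed subspaces
$$X=E_1(t)\oplus\dots\oplus E_p(t)\oplus E_{p+1}(t),$$
with projections $\pi_j(t)$. For $j\le p$, the space $E_j(t)$ has finite dimension $d_j\ge1$, and $\Phi(t,s)$ maps $E_j(s)$ onto $E_j(t)$. On these spaces $\Phi(s,t)$ denotes the inverse. The last space satisfies $\Phi(t,s)E_{p+1}(s)\subset E_{p+1}(t)$.

The exponents $\lambda_1>\dots>\lambda_{p+1}$ are real numbers with the following properties.

**(R1)** For every $\varepsilon>0$ there is $C_\varepsilon$ such that
$$\|\Phi(t,s)\pi_j(s)\|\le C_\varepsilon e^{\lambda_j(t-s)+\varepsilon(|s|+|t|)}$$
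for all $s,t$ if $j\le p$, and for $t\ge s$ if $j=p+1$.

**(R2)** $\frac1m\log\|\Phi(0,-m)|_{E_{p+1}(-m)}\|\to\lambda_{p+1}$ as $m\to\infty$.

If $E_{p+1}=\{0\}$, we instead put $\lambda_{p+1}=-\infty$ and impose no condition on $E_{p+1}$. Section 7 checks these hypotheses in the settings of the earlier theorems. Hypothesis (R2) is used only for lower bounds involving the last gap $\lambda_p-\lambda_{p+1}$.

We use the notation
$$U_j=E_1\oplus\dots\oplus E_j,\qquad V_j=E_{j+1}\oplus\dots\oplus E_{p+1},\qquad P_j=\pi_1+\dots+\pi_j,\qquad P_j'=I-P_j,$$
$$k_j=d_1+\dots+d_j,\qquad k=k_p,\qquad \gamma_j=\lambda_j-\lambda_{j+1},\qquad\gamma_0=\infty,\qquad e^{-\infty}=0 .$$
The space $\mathbb K^k$ is Euclidean, and $\mathbb K^q\subset\mathbb K^k$ is spanned by the first $q$ coordinate vectors.

The distance $d(M,M')$ between subspaces is the gap: the supremum of the distances from a unit vector of either space to the other space. In Hilbert space it equals the norm of the difference of the orthogonal projections.

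A set is *prevalent* [HSY] if it contains a Borel set all of whose translates have full measure for one compactly supported probability measure. Finite intersections of prevalent sets are prevalent. In finite dimensions, prevalent means of full Lebesgue measure.

### 1.2 The algorithm

The algorithm of Ginelli et al. [G1, G2] has two inputs:

- a tuple $B=(b_1,\dots,b_k)\in X^k$, viewed as a map $\mathbb K^k\to X$;
- a block upper triangular $k\times k$ matrix $\alpha$ with invertible diagonal blocks $\alpha_{jj}$ of size $d_j$.

Let $B_j=B|_{\mathbb K^{k_j}}$, and let $\alpha_i$ be the $i$-th block column of $\alpha$. Given run times $m$ and $n$, the steps are as follows.

1. Propagate forward: $W_j(t)=\Phi(t,-m)\operatorname{ran}B_j$.
2. Choose a *frame* at time $n$, independently of $\alpha$. This is a linear map $Q=Q_{m,n}:\mathbb K^k\to X$ with $Q\mathbb K^{k_j}=W_j(n)$ for all $j$ and $\kappa^{-1}|z|\le|Qz|\le\kappa|z|$, where $\kappa$ is fixed.
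3. Propagate backward: the $i$-th output is the subspace $G_i\subset W_i(0)$ with $\Phi(n,0)G_i=\operatorname{ran}(Q\alpha_i)$.

In Hilbert space the standard frame is the orthonormal Gram–Schmidt frame. In any Banach space, John's theorem followed by Gram–Schmidt gives a frame with $\kappa=\sqrt k$. Put
$$\operatorname{err}_i(m,n)=d(G_i,E_i(0)).$$

### 1.3 Previous results

The role of the spectral gaps is classical for a constant matrix, and was predicted for cocycles in [EP, G2]. The best rigorous result I know is Noethen's. In discrete time, for almost every input,
$$\limsup_{T\to\infty}\ \sup_{m,n\ge T}\frac{\log \operatorname{err}_i(m,n)}{\min(m,n)}\le-\min(\gamma_{i-1},\gamma_i).\tag{1}$$
He proved this for invertible cocycles on $\mathbb R^d$ in [N1], and for semi-invertible cocycles on separable Hilbert spaces in [N2]. These theorems leave four matters open.

- They give no lower bound.
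- The Banach space case was left open in [N2]. The obstacle was a conjecture on common complements, stated in [N3].
- They assume exact computations. The effect of perturbations is posed as a question in [N1, §5].
- In continuous time, [N1] proves only convergence in measure, and gives an example in which every fixed real input fails.

More recently, du Plessis, Hillebrand and Skokos [PHS] studied numerically when to stop the two phases. Zaidan [Z] proved effective multiplicative ergodic theorems in Banach spaces, which control the Oseledets spaces themselves.

## 2. Results

"For large $m,n$" means that $\min(m,n)$ exceeds some threshold. "Almost every $\alpha$" means that the invertible diagonal blocks are fixed arbitrarily and a Lebesgue null set of blocks above the diagonal is excluded.

**Theorem A (exact rate).** *Let $\mathbb T=\mathbb Z$. There is a prevalent set $\mathcal B\subset X^k$ such that the following hold for every $B\in\mathcal B$, every choice of frames and every $i\le p$.*

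*(i) For every $\alpha$, every $\varepsilon>0$ and large $m,n$, the output is well defined and*
$$\operatorname{err}_i(m,n)\le e^{-(\gamma_i-\varepsilon)m}+e^{-(\gamma_{i-1}-\varepsilon)n}.\tag{2}$$

*(ii) For almost every $\alpha$, every $\varepsilon>0$ and large $m,n$,*
$$\operatorname{err}_i(m,n)\ge e^{-(\gamma_i+\varepsilon)m}+m^{-2}e^{-(\gamma_{i-1}+\varepsilon)n}.\tag{3}$$

*(iii) If $X$ is a Hilbert space and the frames are orthonormal, then (3) holds without the factor $m^{-2}$. The null set of $\alpha$ is then independent of $B$ and of the frames.*

Consequently, if at least one of the two gaps is finite,
$$\log\operatorname{err}_i(m,n)=-(1+o(1))\min(\gamma_im,\gamma_{i-1}n)\qquad(m,n\to\infty).$$
This holds without restriction in case (iii), and whenever $\log m=o(n)$ in general.

In particular, (1) is an equality, and it holds in every Banach space. For a budget $m+n=N$ and finite gaps, the optimal split is $m:n=\gamma_{i-1}:\gamma_i$. It gives the rate $\gamma_{i-1}\gamma_i/(\gamma_{i-1}+\gamma_i)$ in $N$. This exceeds the rate $\frac12\min(\gamma_{i-1},\gamma_i)$ guaranteed by (1) whenever the gaps differ. Proposition 4 below shows that no other method using the same data can guarantee better exponents.

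**Inexact computations.** An *$\eta$-run* uses arbitrary operators $\tilde A_t$ and $\hat A_t$ within $\eta$ of $A_t$ in norm. Step 1 is replaced by
$$W_j(-m)=\operatorname{ran}B_j,\qquad W_j(t+1)=\tilde A_tW_j(t).$$
The output is any $d_i$-dimensional subspace $G_i\subset W_i(0)$ with $\hat A_{n-1}\cdots\hat A_0G_i=\operatorname{ran}(Q\alpha_i)$. The errors may be adversarial, and may differ between the two phases.

This covers computations with small residuals. Suppose the bases $Y_t$ computed in either phase satisfy $|Y_tz|\ge\kappa^{-1}|z|$ and $A_tY_t=Y_{t+1}R_t+\Delta_t$, with $R_t$ invertible (and upper triangular in the forward phase). By Hahn–Banach, $Y_t$ has a left inverse $Y_t^-$ of norm at most $\kappa\sqrt k$. Then $A_t-\Delta_tY_t^-$ serves as the perturbed operator.

**Theorem B (inexact arithmetic).** *Let $\mathbb T=\mathbb Z$.*

*(i) For every $B\in\mathcal B$, every $\alpha$ and every $\varepsilon>0$ there is $C$ with the following property. If $m,n\ge C$ and $\eta\le e^{-\varepsilon\max(m,n)}$, then every $\eta$-run satisfies*
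$$\operatorname{err}_i\le e^{-(\gamma_i-\varepsilon)m}+e^{-(\gamma_{i-1}-\varepsilon)n}+C\eta.\tag{4}$$

*(ii) No subexponential condition on $\eta$ suffices. Let $0<\eta_m\le1$ with $\log\eta_m=o(m)$. There is a system on $\mathbb R^2$ satisfying (R1), with $A_t^{\pm1}$ uniformly bounded, such that for almost every $B$ and infinitely many $m$ some $\eta_m$-run with $n=m$ has $\operatorname{err}_1=1$.*

For example, fix $a>1/\min(\gamma_{i-1},\gamma_i)$ and take $m=n=\lceil a\log(1/\eta)\rceil$. Part (i) with small $\varepsilon$ gives error $O(\eta)$ as $\eta\to0$. No uniform hyperbolicity or domination is assumed.

**Theorem C (continuous time).** *Let $\mathbb T=\mathbb R$ and $X=\mathbb K^d$ with the Euclidean norm.*

*(i) Suppose the maps $t\mapsto\pi_j(t)$ are measurable. For almost every $B$ there is a set $J\subset[1,\infty)$ of finite Lebesgue measure such that (2) holds for every $\alpha$, every $\varepsilon>0$ and all large real $m,n$ with $m\notin J$.*

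*(ii) Suppose that $\mathbb K=\mathbb C$ and that, for some $\beta>1/2$ and every $\varepsilon>0$,*
$$\|\Phi(t,s)-I\|\le C_\varepsilon e^{\varepsilon|s|}(t-s)^\beta\qquad(0\le t-s\le1).\tag{5}$$
*Then one can take $J=\emptyset$.*

*(iii) There is a real periodic system on $\mathbb R^3$, satisfying (R1) and satisfying (5) with $\beta=1/2$, for which the algorithm converges for no complex input.*

Part (ii) applies with $\beta=1$ to the complexification of any equation $\dot x=L(t)x$ with bounded $L$ that satisfies (R1). This includes the counterexample of [N1]. The real part of the orthogonal projection onto $G_i$ then approximates the projection onto the real Oseledets space to within $\operatorname{err}_i$.

**Credit for methods.** Estimates for the separate phases appear in [N1, N2], and so does the use of complements whose transversality decays subexponentially. In Hilbert space, the main new part of Theorem A is therefore the lower bound. Lemma 2 uses Pesin's Lyapunov norms and is close in spirit to Ruelle's perturbation theorem [R, §4]. The example for Theorem B(ii) uses the Mañé–Bochi idea of moving a vector into the slow space during a period without domination.

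## 3. Generic initial vectors

For a linear map $B:\mathbb K^q\to X$ and a closed subspace $V$, put
$$\nu(B,V)=\min_{|z|=1}\operatorname{dist}(Bz,V).$$

**Lemma 1.** *Let $V^1,V^2,\dots$ be closed subspaces of codimension $q\ge1$ in a Banach space $X$. The set of $B\in X^q$ with $\inf_l l^{4q}\nu(B,V^l)>0$ is prevalent.*

This proves both conjectures of [N3, §3]. They can also be deduced from Ball's plank theorem [Ba] and the reductions in [N3]. The following proof is direct.

*Proof.* The set is Borel because $\nu$ is continuous in $B$.

Let $\Delta_l$ be the pullback to $X$ of a nonzero alternating $q$-linear form on $X/V^l$. After scaling it, we can choose a $q$-tuple $Y_l$ in the unit ball of $X$ with $\Delta_l(Y_l)=1$ and $\|\Delta_l\|\le2$. Let $\xi_l$ be independent and uniform on $[-1,1]$, and put
$$\Xi=\sum_{l\ge1}l^{-2}\xi_lY_l\in X^q .$$
The law of $\Xi$ is compactly supported, since $\Xi$ is a continuous function on $[-1,1]^{\mathbb N}$.

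Fix $B_0\in X^q$ and let $B=B_0+\Xi$. Condition on all variables except $\xi_l$. Then $\Delta_l(B)$ is a polynomial of degree $q$ in $\xi_l$ with leading coefficient $l^{-2q}$. If its modulus is at most $l^{-2q}r^q$, then $\xi_l$ lies within $r$ of one of its $q$ complex roots. This has probability at most $qr$.

Take $r=\theta l^{-2}$ and sum over $l$. With probability at least $1-2q\theta$, we have $|\Delta_l(B)|>\theta^ql^{-4q}$ for all $l$. Letting $\theta\to0$ shows that $\inf_l l^{4q}|\Delta_l(B)|>0$ almost surely.

Finally, let $|z|=1$ and $v\in V^l$, and choose $s$ with $|z_s|\ge q^{-1/2}$. Then
$$z_s\Delta_l(B)=\Delta_l(b_1,\dots,b_{s-1},Bz-v,b_{s+1},\dots,b_q).$$
Hence $|\Delta_l(B)|\le2\sqrt q\,\|B\|^{q-1}\nu(B,V^l)$, which proves the lemma. ∎

The preimage of a prevalent set under a coordinate projection $X^k\to X^q$ is prevalent: use the product of the measure with a point mass. So a prevalent set of $B\in X^k$ satisfies, for some $c=c(B)>0$,
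$$\nu(B_j,V_j(-m))\ge c\,m^{-4k}\qquad(j\le p,\ m=1,2,\dots).\tag{G1}$$
The set $\mathcal B$ is defined by (G1) and by a second prevalent condition (G2), given in Section 5.1.

## 4. Upper bounds

We omit the time argument of a projection when it is clear from the vector. In discrete time, an *$\eta$-orbit* is a sequence with $|x_{r+1}-A_rx_r|\le\eta|x_r|$. In continuous time we allow only $\eta=0$ and exact orbits.

**Lemma 2.** *Let $0<\varepsilon<\gamma_j<\infty$. Put $\delta=\varepsilon/8$, $g=\gamma_j-\varepsilon/2$, $P=P_j$ and $P'=P_j'$. There is $C$ with the following property. Suppose*
$$N\ge C,\qquad 0\le\eta\le e^{-\varepsilon N},\qquad 0\le L\le e^{\delta N},\qquad -N\le s\le t\le N .$$
*Let $(x_r)$ be an $\eta$-orbit on $[s,t]$, and put $\Lambda=Le^{\delta(|s|+|t|)-g(t-s)}$.*

*(a) If $x_s\ne0$ and $|P'x_s|\le L|Px_s|$, then $x_t\neq0$ and $|P'x_t|\le C(\Lambda+\eta e^{2\delta|t|})|Px_t|$.*

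*(b) If $|Px_t|\le L|P'x_t|$, then $|Px_s|\le C(\Lambda+\eta e^{2\delta|s|})|P'x_s|$.*

*Proof.* Put $\lambda^+=\lambda_j-\delta$ and $\lambda^-=\lambda_{j+1}+\delta$, so that $\lambda^+-\lambda^->g>\delta$. Define the seminorms
$$|x|_r^+=\sup_{r'\le r}e^{\lambda^+(r-r')}|\Phi(r',r)P(r)x|,\qquad |x|_r^-=\sup_{r'\ge r}e^{-\lambda^-(r'-r)}|\Phi(r',r)P'(r)x| .$$
By (R1) with $\delta/2$ in place of $\varepsilon$, and since $|r'|\le|r|+|r-r'|$, there is $K\ge1$ with $|x|^\pm_r\le Ke^{\delta|r|}|x|$. Applying this to $Px$ and $P'x$ gives
$$|Px|\le|x|_r^+\le Ke^{\delta|r|}|Px|,\qquad |P'x|\le|x|_r^-\le Ke^{\delta|r|}|P'x|.\tag{6}$$
The definitions also give
$$|\Phi(t,s)x|_t^+\ge e^{\lambda^+(t-s)}|x|_s^+,\qquad|\Phi(t,s)x|^-_t\le e^{\lambda^-(t-s)}|x|_s^- .$$
Together with (6), this proves (a) and (b) for exact orbits.

Now let $\mathbb T=\mathbb Z$. Write $u_r=|x_r|_r^+$, $v_r=|x_r|_r^-$ and $h_r=\eta Ke^{\delta|r+1|}$. Since $|x_r|\le u_r+v_r$,
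$$u_{r+1}\ge e^{\lambda^+}u_r-h_r(u_r+v_r),\qquad v_{r+1}\le e^{\lambda^-}v_r+h_r(u_r+v_r).\tag{7}$$
For $0\le\sigma\le2Ke^{2\delta N}$ put
$$f_r(\sigma)=\frac{e^{\lambda^-}\sigma+h_r(1+\sigma)}{e^{\lambda^+}-h_r(1+\sigma)} .$$
In this range $h_r(1+\sigma)=O(e^{(3\delta-\varepsilon)N})$, which tends to $0$. So for large $N$ the denominator is positive and
$$f_r(\sigma)\le e^{-g}\sigma+2e^{-\lambda^+}h_r.\tag{8}$$
Rearranging (7) gives two implications:
$$v_r\le\sigma u_r\ \Rightarrow\ v_{r+1}\le f_r(\sigma)u_{r+1},\qquad u_{r+1}\le\sigma v_{r+1}\ \Rightarrow\ u_r\le f_r(\sigma)v_r .$$
In the first case, $u_r>0$ also implies $u_{r+1}>0$.

For (a), (6) gives $u_s>0$ and $v_s\le\sigma_su_s$ with $\sigma_s=KLe^{\delta|s|}\le Ke^{2\delta N}$. Define $\sigma_{r+1}=f_r(\sigma_r)$. Since $\delta<g$, (8) gives
$$\sigma_r\le e^{-g(r-s)}\sigma_s+2e^{-\lambda^+}\sum_{l=s}^{r-1}e^{-g(r-1-l)}h_l\le e^{-g(r-s)}\sigma_s+C\eta e^{\delta|r|}.$$
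For large $N$ the right side is at most $2Ke^{2\delta N}$, so the induction stays in the permitted range. Thus $u_t>0$ and $v_t\le\sigma_tu_t$, and (6) gives (a).

For (b), start from $\sigma_t=KLe^{\delta|t|}$ and define $\sigma_r=f_r(\sigma_{r+1})$. In the same way, $\sigma_r\le e^{-g(t-r)}\sigma_t+C\eta e^{\delta|r|}$. The second implication gives $u_s\le\sigma_sv_s$, and (6) gives (b). ∎

We measure the error through graphs. Suppose $G=\{y+Hy:y\in E_i(0)\}$, where $H:E_i(0)\to\ker\pi_i(0)$ and $\|H\|\le\frac12$. Then
$$c_0\|H\|\le d(G,E_i(0))\le2\|H\|,\qquad c_0=\frac{2}{3(1+\|\pi_i(0)\|)}.\tag{9}$$
This follows from $\frac12|y|\le|y+Hy|\le\frac32|y|$ and $|Hy|\le\|I-\pi_i(0)\|\operatorname{dist}(y+Hy,E_i(0))$.

**Proposition 3.** *Let $S\subset\mathbb T\cap[1,\infty)$ be unbounded, and suppose that*
$$\nu(B_j,V_j(-m))\ge e^{-o(m)}\qquad(j\le p,\ m\to\infty\text{ in }S).\tag{10}$$
*Fix $\alpha$ and $0<\varepsilon<\min_j\gamma_j$. There is $C$ such that the following hold for every $\eta$-run with $m\in S$, $m,n\ge C$ and $\eta\le e^{-\varepsilon\max(m,n)}$. In continuous time we consider only the exact algorithm.*

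*(a) For $t\in\{-m,0,n\}$, the space $W_j(t)$ is the graph of a map $T_j(t):U_j(t)\to V_j(t)$. Moreover $\|T_j(-m)\|\le e^{o(m)}$ and $\|T_j(n)\|\le e^{-\varepsilon n/8}$.*

*(b) $G_i$ is the graph of a map $H$ as in (9), and (4) holds.*

*Proof.* Put $N=\max(m,n)$ and $\delta=\varepsilon/8$.

*Forward phase.* For $x=B_jz$ we have
$$|P_j(-m)x|\ge\operatorname{dist}(x,V_j(-m))\ge e^{-o(m)}|z|,\qquad |P_j'(-m)x|\le e^{o(m)}|z| .$$
This proves (a) at $t=-m$.

Apply Lemma 2(a) with $s=-m$, $L=e^{\delta m}$ and $t\in\{0,n\}$. It shows that $W_j(t)$ has dimension $k_j$ and that $P_j(t)$ is injective on it. So $W_j(t)$ is a graph, and the lemma gives
$$\tau:=\|T_i(0)\|\le C\big(e^{-(\gamma_i-3\varepsilon/4)m}+\eta\big),\qquad \|T_j(n)\|\le C\big(e^{-\varepsilon(m+n)/4}+e^{-3\varepsilon n/4}\big).$$
If $E_{p+1}=\{0\}$, apply the lemma for $j=p$ with a finite, sufficiently negative $\lambda_{p+1}$. In that case $T_p=0$.

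This proves (a). In particular, frames exist. In the exact algorithm $\Phi(n,0):W_i(0)\to W_i(n)$ is bijective, so the output is well defined.

*Backward phase.* Let $i\ge2$ and $x=Q\alpha_iz$. Since $W_{i-1}(n)=Q\mathbb K^{k_{i-1}}$,
$$\operatorname{dist}(x,W_{i-1}(n))\ge\kappa^{-1}|\alpha_{ii}z|\ge c|x|,$$
where $c>0$ depends only on $\alpha$ and $\kappa$. The vector $P_{i-1}x+T_{i-1}(n)P_{i-1}x$ lies in $W_{i-1}(n)$. Therefore
$$c|x|\le|P_{i-1}'x|+\|T_{i-1}(n)\|\,\|P_{i-1}(n)\|\,|x| .$$
By (R1), $\|P_{i-1}(n)\|\le e^{o(n)}$. For large $n$ it follows that $|P'_{i-1}x|\ge c|x|/2$, and hence $|P_{i-1}x|\le e^{\delta n}|P'_{i-1}x|$.

Every $x_0\in G_i$ starts an $\eta$-orbit that ends at such an $x$. Lemma 2(b) with $s=0$ and $t=n$ gives
$$|P_{i-1}x_0|\le\rho|P_{i-1}'x_0|,\qquad\rho=C\big(e^{-(\gamma_{i-1}-3\varepsilon/4)n}+\eta\big).$$
For $i=1$ this holds with $\rho=0$.

*Conclusion.* Write $x_0=u+y+v$ with $u\in U_{i-1}(0)$, $y\in E_i(0)$ and $v\in V_i(0)$. We have shown that $|u|\le\rho|y+v|$. Also $|v|\le\tau|u+y|$, because $x_0\in W_i(0)$. For large $m,n$ we have $\tau+\rho\le\frac14$, and adding the two inequalities gives
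$$|u|+|v|\le2(\tau+\rho)|y|.$$
Since $\dim G_i=d_i$, the space $G_i$ is a graph with $\|H\|\le2(\tau+\rho)\le\frac12$. Now (9) gives (4), because the constants in front of the exponentials are absorbed for large $m,n$. ∎

**Proof of Theorems A(i) and B(i).** Condition (G1) gives (10) with $S=\{1,2,\dots\}$. Decreasing $\varepsilon$ only strengthens both statements, so Proposition 3 applies. ∎

**Proof of Theorem B(ii).** Put $\ell_m=\lceil|\log\eta_m|+\sqrt m\,\rceil=o(m)$. Choose integers $m_r$ with $m_{r+1}\ge4m_r$ and $\ell_{m_r}<m_r/2$. Define
$$A_t=\begin{cases}\operatorname{diag}(e^{-1},1)&\text{if }-m_r\le t<-m_r+\ell_{m_r}\text{ for some }r,\\ \operatorname{diag}(e,1)&\text{otherwise.}\end{cases}$$
The number of times of the first kind in $[-T,0]$ is at most $\sum_{m_r<2T}\ell_{m_r}=o(T)$. So (R1) holds for the coordinate axes, with $\lambda_1=1$ and $\lambda_2=0$.

Let $b_1=(x,y)$ with $y\neq0$, and let $m=m_r$. After $\ell_m$ exact steps this vector is $(e^{-\ell_m}x,y)$. In the next step, change the upper right entry of $A_t$ to $-e^{1-\ell_m}x/y$. For large $r$ the change has size at most $\eta_m$. The resulting vector is $(0,y)$, and it stays in $E_2$ under all further exact steps. Thus $G_1=E_2(0)$ and $\operatorname{err}_1=1$. ∎

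## 5. Lower bounds

In this section $\mathbb T=\mathbb Z$, the computation is exact, and $m,n$ are large enough for Proposition 3 with one fixed $\varepsilon$. Terms $o(m)$ are independent of $n$, and terms $o(n)$ are independent of $m$.

By (9), it suffices to bound $\|H\|$ below by each term of (3) separately. Constant factors are absorbed by changing the $\varepsilon$ in (3).

### 5.1 The forward term

Assume $\gamma_i<\infty$. We have
$$\|\Phi(0,-m)|_{V_i(-m)}\|=e^{\lambda_{i+1}m+o(m)}.\tag{11}$$
The upper bound follows from (R1). For $i<p$, the lower bound follows from (R1) applied to $\Phi(-m,0)\pi_{i+1}(0)$. For $i=p$ it is (R2).

Choose $\varphi_m\in X^*$ of norm one such that the functional
$$\psi_m=\varphi_m\circ\Phi(0,-m)P_i'(-m)$$
has, on $V_i(-m)$, at least half the norm in (11). For large $m$, the space
$$\tilde V_m=V_{i-1}(-m)\cap\ker\psi_m$$
has codimension $q=k_{i-1}+1\le k_i$. It does not depend on $B$. By Lemma 1, a prevalent set of $B$ satisfies, for all such $i$ and all large $m$,
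$$\nu(B|_{\mathbb K^q},\tilde V_m)\ge c\,m^{-4k}.\tag{G2}$$
This completes the definition of $\mathcal B$.

Since $q>k_{i-1}$, there is a unit vector $z\in\mathbb K^q$ with $x=Bz\in V_{i-1}(-m)$. The formula for the distance to a hyperplane gives
$$|\psi_m(x)|=\|\psi_m|_{V_{i-1}(-m)}\|\operatorname{dist}(x,\tilde V_m)\ge e^{\lambda_{i+1}m-o(m)}.$$
The vector $\Phi(0,-m)x$ lies in $W_i(0)\cap V_{i-1}(0)$. It therefore equals $y+T_i(0)y$, where $y=\Phi(0,-m)\pi_i(-m)x\in E_i(0)$. We have $|y|\le e^{\lambda_im+o(m)}$ and $|T_i(0)y|\ge|\psi_m(x)|$. Hence
$$\|T_i(0)|_{E_i(0)}\|\ge e^{-\gamma_im-o(m)}.\tag{12}$$

It remains to show that the backward phase cannot cancel this error. The identity $T_i(0)=\Phi(0,-m)T_i(-m)\Phi(-m,0)$ and (R1) give
$$\|T_i(0)|_{U_{i-1}(0)}\|\le e^{-(\gamma_i+\gamma_{i-1})m+o(m)}.\tag{13}$$
Since $G_i\subset W_i(0)$, every $y\in E_i(0)$ satisfies
$$P_i'Hy=T_i(0)y+T_i(0)P_{i-1}Hy .$$
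Because $\|H\|\le\frac12$, the last term is exponentially smaller than (12), by (13). Thus, for every $\alpha$,
$$\|H\|\ge e^{-\gamma_im-o(m)}.\tag{14}$$

### 5.2 The backward term

Let $i\ge2$. Every $x\in\operatorname{ran}(Q\alpha_i)$ equals $\Phi(n,0)(y+Hy)$ with $y=\Phi(0,n)\pi_i(n)x$. Therefore
$$\pi_{i-1}(n)Q\alpha_i=\Phi(n,0)\pi_{i-1}(0)\,H\,\Phi(0,n)\pi_i(n)\,Q\alpha_i .$$
By (R1),
$$\|H\|\ge e^{-\gamma_{i-1}n-o(n)}\,\|\pi_{i-1}(n)Q\alpha_i\|.\tag{15}$$

**Proof of Theorem A(ii).** Take a unit vector $y\in E_{i-1}(n)$. The vector $w=y+T_{i-1}(n)y$ lies in $Q\mathbb K^{k_{i-1}}$, has norm at most $2$, and satisfies $\pi_{i-1}(n)w=y$. So there is $\varphi\in X^*$ of norm one such that $\varphi\circ\pi_{i-1}(n)Q$ has norm at least $1/(2\kappa)$ on $\mathbb K^{k_{i-1}}$.

The first column of $\alpha_i$ is $z+z_0$, where $z\in\mathbb K^{k_{i-1}}$ is free and $z_0$ is determined by $\alpha_{ii}$. Within any fixed ball, the set of $z$ with
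$$|\varphi(\pi_{i-1}(n)Q_{m,n}(z+z_0))|\le(mn)^{-2}$$
lies in a slab and has measure $O((mn)^{-2})$. These measures are summable over $(m,n)$. By Borel–Cantelli, almost every $\alpha$ satisfies $\|\pi_{i-1}(n)Q\alpha_i\|\ge(mn)^{-2}$ for large $m,n$. Together with (14) and (15), this proves (3). ∎

**Proof of Theorem A(iii).** We avoid the union bound over $m$. The frames may rotate within each block as $m$ varies, so we compare norms that are invariant under those rotations.

Let $\theta=\max_j\|T_j(n)\|$. By Proposition 3, $\theta\le e^{-cn}$ for some $c>0$, uniformly in large $m$. Let $\Pi_j$ be the orthogonal projection onto $F_j=U_j(n)\ominus U_{j-1}(n)$.

The orthogonal projections onto $W_j(n)$ and $U_j(n)$ differ by at most $2\theta$. The $j$-th block column $Q_j$ of $Q$ is an isometry onto $W_j(n)\ominus W_{j-1}(n)$. Hence $\bar Q_j=\Pi_jQ_j$ satisfies $\|Q_j-\bar Q_j\|\le4\theta$. In particular, $\bar Q_j:\mathbb K^{d_j}\to F_j$ is a bijection with singular values in $[1-4\theta,1]$.

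Put $M=\Pi_{i-1}\pi_{i-1}(n)$, so that $\|M\|\le e^{o(n)}$. This operator vanishes on $F_j$ for $j<i-1$. It is the identity on $F_{i-1}$, because $y-\pi_{i-1}y\in U_{i-2}(n)$ for $y\in F_{i-1}$. With $a=\alpha_{i-1,i}\alpha_{ii}^{-1}$, we get
$$MQ\alpha_i\alpha_{ii}^{-1}=\bar Q_{i-1}a+M\bar Q_i+O(\theta\|M\|).$$
Let $s_n=\|M|_{F_i}\|$. This number does not depend on $m$, $B$, $\alpha$ or the frames. The first two terms on the right have norms $\|a\|+O(\theta)$ and $s_n+O(\theta\|M\|)$. Therefore
$$\|\alpha_{ii}^{-1}\|\,\|\pi_{i-1}(n)Q\alpha_i\|\ge\big|\,\|a\|-s_n\big|-e^{-cn+o(n)} .$$

By Borel–Cantelli, almost every $r>0$ satisfies $|r-s_n|\ge n^{-2}$ for large $n$. By polar coordinates, $\|a\|$ is such an $r$ for almost every $\alpha_{i-1,i}$. Now (15) gives $\|H\|\ge e^{-\gamma_{i-1}n-o(n)}$, uniformly in large $m$. Together with (14), this proves (iii). ∎

### 5.3 Optimality among all methods

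**Proposition 4.** *Let $\mathbb T=\mathbb Z$. For large $m,n$ there are systems $\Phi'$ and $\Phi''$ that agree with $\Phi$ on $[-m,n]$ and satisfy*
$$d(E_i'(0),E_i(0))\ge e^{-\gamma_im-o(m)},\qquad d(E_i''(0),E_i(0))\ge e^{-\gamma_{i-1}n-o(n)} .$$
*They satisfy (R1) with the same exponents and with constants independent of $m,n$.*

A method that sees only $A_{-m},\dots,A_{n-1}$ cannot distinguish these three systems. So it cannot guarantee better exponents than those in (2).

*Proof.* A bound involving an infinite gap is trivial, so assume the relevant gap is finite. Choose a unit vector $v\in V_i(-m)$ attaining at least half the norm in (11), and a functional $f$ of norm one on $E_i(-m)$. Put $Z(t)=0$ for $t<-m$, and
$$Z(t)x=f\big(\Phi(-m,t)\pi_i(t)x\big)\,\Phi(t,-m)v\qquad(t\ge-m).$$
Then $Z(t)^2=0$. By (R1) and $m\le(t+m)+|t|$, we have $\|Z(t)\|\le C_\varepsilon'e^{\varepsilon|t|}$ for every $\varepsilon>0$, uniformly in $m$. Hence
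$$\Phi'(t,s)=(I+Z(t))\Phi(t,s)(I-Z(s))$$
satisfies (R1) with the spaces $E_j'(t)=(I+Z(t))E_j(t)$.

For $t\ge s\ge-m$ we have $Z(t)\Phi(t,s)=\Phi(t,s)Z(s)$, so $\Phi'(t,s)=\Phi(t,s)$. Finally, $\|Z(0)|_{E_i(0)}\|=e^{-\gamma_im+o(m)}$, and (9) gives the first bound.

For $\Phi''$, take a unit vector $v\in E_{i-1}(n)$ and a functional $f$ of norm one on $E_i(n)$. Put $Z(t)x=f(\Phi(n,t)\pi_i(t)x)\,\Phi(t,n)v$ for $t\le n$, and $Z(t)=0$ for $t>n$. The same argument applies, now with $\|Z(0)|_{E_i(0)}\|=e^{-\gamma_{i-1}n+o(n)}$. ∎

## 6. Continuous time: proof of Theorem C

Let $B$ be a standard Gaussian $d\times k$ matrix over $\mathbb K$. Its law is equivalent to Lebesgue measure. Put $\nu_j(m)=\nu(B_j,V_j(-m))$.

For fixed $m$, the number $\nu_j(m)$ is the least singular value of a standard Gaussian $k_j\times k_j$ matrix. If it is at most $r$, then some column lies within $\sqrt{k_j}\,r$ of the span of the others. That distance is distributed as the modulus of a standard Gaussian scalar. Hence, uniformly in $m$,
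$$\mathbb P(\nu_j(m)\le r)\le\begin{cases}Cr&\text{if }\mathbb K=\mathbb R,\\ Cr^2&\text{if }\mathbb K=\mathbb C.\end{cases}\tag{16}$$

**(i)** Let $J=\{m\ge1:\min_j\nu_j(m)\le m^{-2}\}$. By Fubini and (16), the expected Lebesgue measure of $J$ is finite. So $J$ has finite measure almost surely. Apply Proposition 3 with $S=[1,\infty)\setminus J$.

**(ii)** For $s\le t$, every unit vector of $V_j(s)$ lies within $\|\Phi(t,s)-I\|$ of $V_j(t)$. The two spaces have equal dimension, so their orthogonal projections differ by at most this amount. By (5), for integers $l\ge1$,
$$|\nu_j(m)-\nu_j(m')|\le\|B\|e^{o(l)}|m-m'|^\beta\qquad(m,m'\in[l,l+1]).\tag{17}$$

Fix $\zeta\in(1/\beta,2)$ and a rational $\varepsilon>0$, and put $r_l=e^{-\varepsilon l}$. Choose a grid in $[l,l+1]$ with mesh at most $r_l^\zeta$ and with $O(r_l^{-\zeta})$ points. By (16), the probability that $\nu_j\le2r_l$ at some grid point is $O(r_l^{2-\zeta})$. This is summable in $l$. So almost surely, for large $l$, we have $\nu_j>2r_l$ at every grid point.

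By (17), $\nu_j$ changes by at most $\|B\|e^{o(l)}r_l^{\zeta\beta}$ between neighbouring grid points. Since $\zeta\beta>1$, this is less than $r_l$ for large $l$. Thus $\nu_j(m)\ge e^{-\varepsilon m}$ for all large real $m$.

Intersecting over rational $\varepsilon$ gives (10) with $S=[1,\infty)$, and Proposition 3 applies.

**(iii)** Let $(u,v):\mathbb R\to[0,1]^2$ be $1$-periodic, $\frac12$-Hölder and onto. The Hilbert curve, traversed forward and then backward, is an example. Let $\Gamma(t)\in SO(3)$ be the rotation by $2\pi v(t)$ about the second axis, followed by the rotation by $2\pi u(t)$ about the third. Then $\Gamma(t)e_1$ covers the unit sphere in every period. Define
$$\Phi(t,s)=\Gamma(t)\operatorname{diag}(e^{t-s},1,e^{s-t})\Gamma(s)^{-1}.$$
This system satisfies (R1) with $E_j(t)=\mathbb C\,\Gamma(t)e_j$, and it satisfies (5) with $\beta=\frac12$.

For any nonzero $b_1\in\mathbb C^3$, some real unit vector is orthogonal to both $\operatorname{Re}b_1$ and $\operatorname{Im}b_1$. This vector equals $\Gamma(-m)e_1$ for arbitrarily large $m$. For those $m$ we have $b_1\in V_1(-m)$. Hence $G_1=W_1(0)\subset V_1(0)$, and $\operatorname{err}_1=1$. ∎

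## 7. The earlier settings satisfy the hypotheses

**The setting of [N1].** Here $X=\mathbb R^d$, $E_{p+1}=\{0\}$, and $\Phi(t,0)^{\pm1}$ is locally bounded. By [N1, §3.1], as $t\to\pm\infty$,
$$\tfrac1t\log|\Phi(t,0)x|\to\lambda_j\quad(0\ne x\in E_j(0)),\qquad\tfrac1t\log|\det\Phi(t,0)|\to\sum_jd_j\lambda_j .$$
Choose a basis of each $E_j(0)$, and let $Y(t)$ have the columns $e^{-\lambda_jt}\Phi(t,0)x$ for these basis vectors $x$. Both $\|Y(t)\|$ and $|\det Y(t)|$ are $e^{o(|t|)}$. By Cramer's rule, so is $\|Y(t)^{-1}\|$. If $I_j$ is the $j$-th block coordinate projection, then
$$\Phi(t,s)\pi_j(s)=e^{\lambda_j(t-s)}Y(t)I_jY(s)^{-1}.$$
This gives (R1).

**The setting of [N2], and its Banach space version.** Let $A_t=\mathcal L(\sigma^t\omega)$ be a strongly measurable, quasi-compact cocycle on a separable Banach space. Assume that $\sigma$ is an invertible ergodic transformation of a Lebesgue probability space and that $\log^+\|\mathcal L\|$ is integrable. Let $\lambda_1,\dots,\lambda_p$ be the first $p$ exceptional exponents.

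We use the multiplicative ergodic theorem of [GQ], with the uniform estimates collected in [N2, §2.2]. For almost every $\omega$, it gives an equivariant splitting with these properties:

- $\|\pi_j(t)\|\le e^{o(|t|)}$.
- For $j\le p$, the largest and smallest expansion factors of $\Phi(n,0)|_{E_j(0)}$ and of $\Phi(0,-n)|_{E_j(-n)}$ are $e^{\lambda_jn+o(n)}$.
- The subadditive sequence $f_n(\omega)=\log\|\Phi(n,0)|_{E_{p+1}(0)}\|$ satisfies $\limsup f_n/n<\lambda_p$.

The first two properties give (R1) for $j\le p$, by factoring $\Phi(t,s)$ on $E_j(s)$ through time $0$.

Suppose $E_{p+1}\ne\{0\}$. By Kingman's theorem for $\sigma$ and $\sigma^{-1}$, the sequences $f_n(\omega)/n$ and $f_n(\sigma^{-n}\omega)/n$ have the same constant limit $\lambda_*$. For real $\lambda>\lambda_*$, put $D=\sup_{n\ge0}(f_n-n\lambda)$. This function is finite almost everywhere and nonnegative, and it satisfies
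$$D-D\circ\sigma\le(f_1-\lambda)^+\in L^1.$$
By Birkhoff's theorem, $D(\sigma^t\omega)/t$ has almost sure limits in $[-\infty,\infty]$ as $t\to\pm\infty$. Both limits are $0$, because the sequence tends to $0$ in probability. Hence
$$\|\Phi(t,s)|_{E_{p+1}(s)}\|\le e^{\lambda(t-s)+o(|s|)}\qquad(t\ge s).$$

If $\lambda_*$ is finite, this gives (R1) and (R2) with $\lambda_{p+1}=\lambda_*$. If $\lambda_*=-\infty$, then (R1) holds for every real $\lambda_{p+1}<\lambda_p$. In that case all upper bounds hold with $\gamma_p$ arbitrarily large, and the lower bounds hold with the term involving $\gamma_p$ deleted.
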